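\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Schur cohomology of Weil groups]{A short proof of the vanishing
of the measurable Schur cohomology of Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rajan's theorem that the Weil group of a local
or global field has trivial second Moore cohomology with values in any
complex torus with Galois action. An extension of the Weil group by the
torus is first split over a subgroup of finite index, by means of an
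eigenvector, and then over the whole group, by means of Tate's splitting
module. One argument covers all local and global fields. It uses no
spectral sequence and no theorem on the cohomology of the absolute
Galois group.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a local or global field with absolute Galois group $G_K$.
Tate proved that $H^2(G_K,\C^*)$ is zero for the trivial action, so that
projective representations of $G_K$ come from linear ones \cite{Se1}.
Rajan \cite{R} obtained the corresponding statement for the Weil group
$W_K$. Here the coefficients carry their Euclidean topology, and
cohomology is formed with Borel cochains, following Moore.

\begin{theorem}[Rajan]\label{trivial}
For every local or global field $K$, we have $H^2(W_K,\C^*)=(0)$, the
action on $\C^*$ being trivial.
\end{theorem}

This is a special case of the main theorem of \cite{R}, which we prove
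here in full.

\begin{theorem}[Rajan]\label{main}
Let $K$ be a local or global field. Let $T$ be a torus over $\C$ on
which $G_K$ acts continuously by algebraic automorphisms, and let $W_K$
act through $G_K$. Then
\[ H^2(W_K,T(\C))=(0). \]
\end{theorem}

The theorem explains the lifting of Langlands parameters through central
tori, known from work of Langlands, Henniart \cite{He} and Labesse
\cite{Lab}. Its proof in \cite{R} consists of three arguments, each based
on Moore's spectral sequence. For non-archimedean local fields and
function fields it uses Wigner's comparison theorem and the fact that
$G_K$ has strict cohomological dimension two. For $\R$ it uses the
structure of $\Z[\Z/2\Z]$-lattices and a calculation of cup products.
For number fields it uses that calculation, the Galois module structure
of the identity component of the id\`ele class group, a limit theorem of
Moore, and a lemma of Langlands \cite[Lemma 4]{Lan1} on the vanishing of
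inflation.

None of these results is used below. We take an extension $E$ of $W_K$
by $T(\C)$ and split it in two steps.
\begin{enumerate}
\item A common eigenvector in a finite dimensional representation leads
to a splitting of $E$ over $W_L$, for some finite Galois extension $L/K$
(Section \ref{sec:finite}).
\item This splitting gives a projection onto $T(\C)$ from a splitting
module attached to $E$. The class formation axioms allow us to make the
projection $G(L/K)$-equivariant, and an equivariant projection splits
$E$ (Section \ref{sec:ground}).
\end{enumerate}
The only arithmetic input is the list of basic properties of $W_K$ in
Section \ref{sec:weil}. In particular, real places need no separate
treatment.

The ingredients are classical, and our contribution is the way they are
combined. The splitting module comes from \cite{T1} and \cite{AT}. Lemma
\ref{TN} is due to Tate \cite{T1} and Nakayama \cite{Na}; we include its
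short proof. Dualizing their theorem in order to study Weil groups is an
idea of Langlands \cite{Lan1,Lan2}, also used by Labesse \cite{Lab}. The
first step is in the spirit of the limit theorems of Moore and of Austin
and Moore (see \cite{AM}), and the use of connectedness to kill
commutators occurs already in \cite[Section 5]{R}.

Later work on the cohomology of $W_K$ has had wider aims. Lichtenbaum
\cite{Li} and Flach \cite{Fl} study integer coefficients for number
fields by topos theoretic methods. Clausen \cite{Cl} works with general
class formations, and constructs a condensed homotopy type with
fundamental group $W_K$ whose cohomology with values in $\R/\Z$ vanishes
in all degrees above one. We share with that paper the reliance on class
formations, but we treat degree two only and need none of its machinery.

\section{Weil groups}\label{sec:weil}

Finite extensions $L$ of $K$ are taken inside a fixed separable closure.
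We write $C_L$ for $L^*$ in the local case and for the id\`ele class
group in the global case. If $H$ is a topological group, $H^c$ is the
closure of its commutator subgroup.

The group $W_K$ is locally compact and second countable, and it maps
continuously to $G_K$ with dense image. The inverse image $W_L$ of $G_L$
is a Weil group of $L$. We use the following standard properties, for
which see \cite[Section 1]{T2} and \cite[Chapters XIV and XV]{AT}.

\begin{description}
\item[W1] If $L/K$ is Galois with group $\Gamma$, then
$W_{L/K}=W_K/W_L^c$ is an extension of topological groups
\[ 1\to C_L\to W_{L/K}\to\Gamma\to 1. \]
Let $\alpha\in H^2(\Gamma,C_L)$ be its class, the fundamental class. For
each subgroup $H$ of $\Gamma$, we have $H^1(H,C_L)=0$, and $H^2(H,C_L)$
is cyclic of order $|H|$, generated by the restriction of $\alpha$.

\item[W2] The kernel $W_K^1$ of the absolute value
$W_K\to C_K\to\R_{>0}$ is compact. Put $W_L^1=W_L\cap W_K^1$. Then
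$W_L/W_L^1\simeq\R$ if $K$ is archimedean or a number field (the
$\R$-cases), and $W_L/W_L^1\simeq\Z$ otherwise (the $\Z$-cases).

\item[W3] The group $D=\bigcap_L W_L^1$ is connected and abelian. It is
trivial in the $\Z$-cases.
\end{description}

Property W3 is part of the usual description of the kernel of
$W_K\to G_K$. In the $\Z$-cases this map is injective. For archimedean
$K$, the group $D$ is the unit circle $S^1$. For a number field, $D$ is
the projective limit of the norm one parts of the identity components of
the $C_L$, and these are compact, connected and abelian.

\section{Moore cohomology groups}

From now on, topological groups are locally compact and second countable.
Let $W$ be such a group, acting continuously on an abelian one $A$. The
Moore groups $H^i(W,A)$ are the cohomology groups of the complex of Borel
maps $W^i\to A$. We need two facts about them.

\begin{description}
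\item[M1] $H^2(W,A)$ classifies the extensions of topological groups
\[ 1\to A\to E\xrightarrow{\pi}W\to 1 \]
which induce the given action. The class of $E$ is zero exactly when $E$
\emph{splits}, that is, when $\pi$ has a continuous homomorphic section
\cite{M}.

\item[M2] If $W$ is compact, then $H^2(W,\R)=0$ for the trivial action.
This is proved by averaging; see \cite[Theorem A]{AM}.
\end{description}

We also use the Peter--Weyl theorem and two further textbook facts
\cite[Sections 5 and 24]{HR}. A \emph{character} is a continuous
homomorphism to $\C^*$, not necessarily unitary.

\begin{description}
\item[T1] A continuous surjective homomorphism is open.
\item[T2] A character of a closed subgroup of an abelian topological
group extends to a character of the whole group.
\end{description}

Given an extension $E$ of $W_K$ by $A$, put
\[ E_L=\pi^{-1}(W_L),\qquad E_L^1=\pi^{-1}(W_L^1). \]
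If $E'$ is a topological group containing $A$, a \emph{retraction}
$E'\to A$ is a continuous homomorphism which is the identity on $A$.

\section{Proof of the Main theorem: splitting over a finite extension}
\label{sec:finite}

This section uses W2 and W3.

\begin{proposition}\label{virtual}
Let $E$ be a central extension of $W_K$ by $\C^*$. Then there is a
retraction $E_L\to\C^*$ for some finite extension $L/K$.
\end{proposition}

\begin{proof}
We find a retraction on some $E_L^1$, make it invariant under $E_L$, and
extend it.

By M2, the extension $E_K^1/S^1$ of the compact group $W_K^1$ by
$\R_{>0}$ splits. Hence $E_K^1=\R_{>0}\times U$, where $U$ is a compact
group with $S^1$ in its centre. Induce the identity character of $S^1$ to
$U$ and take an irreducible constituent, which is finite dimensional by
the Peter--Weyl theorem. Letting $\R_{>0}$ act by scalars, we obtain a
continuous representation
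\[ \rho:E_K^1\to GL_n(\C),\qquad \rho(z)=z\cdot 1\quad(z\in\C^*). \]
The images of the groups $W_L^1$ in $PGL_n(\C)$ form a downward directed
family of compact Lie groups. Choose $L$ giving the least member, by
minimizing first the dimension and then the number of components. By
compactness, the intersection of the images is the image of $D$. Thus
\[ \rho(E_L^1)=\rho(\pi^{-1}D). \]
Since $D$ is abelian, the commutator of two elements of $\pi^{-1}D$ lies
in $\C^*$. Applying $\det\rho$ shows that it is an $n$-th root of unity.
Since $\pi^{-1}D$ is connected, it equals $1$. So the matrices in
$\rho(E_L^1)$ commute, and the action on a common eigenvector is a
retraction $\chi:E_L^1\to\C^*$.

For $e\in E_L$, the formula $\chi_e(x)=\chi(exe^{-1})/\chi(x)$ defines a
character of $E_L^1/\C^*=W_L^1$. It depends only on the image of $e$ in
$W_L/W_L^1$. In the $\R$-cases, $e\mapsto\chi_e$ is then a continuous map
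from $\R$ to the discrete character group of a compact group, so every
$\chi_e$ is trivial. In the $\Z$-cases, let $e$ map to a generator. As
$D$ is trivial and $\C^*$ has no small subgroups, $\chi_e$ is trivial on
$W_{L'}^1$ for some finite Galois extension $L'/K$ containing $L$. The
restriction of $\chi$ to $E_{L'}^1$ is invariant under $e$ and under
$E_L^1$, hence under $E_L$, and we replace $L$ by $L'$. In all cases
$\chi$ is now invariant under conjugation by $E_L$.

Consequently $E_L/\ker\chi$ is a central extension of $\Z$ or $\R$ by
$\C^*$. Two of its elements commute if their images lie in a common
cyclic subgroup, and such pairs are dense because $\Q$ is dense in $\R$.
So this group is abelian, and by T2 the identity character of $\C^*$
extends to it.
\end{proof}

\begin{corollary}\label{torus}
Let $T$ be as in Theorem \ref{main}, and let $E$ be an extension of $W_K$
by $T(\C)$. There exist a finite Galois extension $L/K$ such that $G_L$
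acts trivially on $T$, and a retraction $r:E_L\to T(\C)$.
\end{corollary}

\begin{proof}
The action on $T$ has finite image, so $T(\C)\simeq(\C^*)^k$ is central
in $E_F$ for some finite extension $F/K$. Apply the proposition over $F$
to the quotients of $E_F$ by the kernels of the $k$ projections
$T(\C)\to\C^*$. Take $L$ to contain the $k$ fields obtained, and take the
$k$ retractions as the coordinates of $r$.
\end{proof}

\section{Proof of the Main theorem: splitting over the ground field}
\label{sec:ground}

This section uses W1. Modules, including $C_L$ and $T(\C)$, are now
written additively.

\subsection{The splitting module}
Let $1\to A\to P\to\Gamma\to1$ be an extension of topological groups with
$A$ abelian and $\Gamma$ finite. Choose lifts $s_\sigma\in P$ of the
elements $\sigma\in\Gamma$, with $s_1=1$, and write
$s_\sigma s_\tau=a(\sigma,\tau)s_{\sigma\tau}$. The splitting module is
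\[ \tilde A=A\oplus\bigoplus_{\sigma\neq1}\Z x_\sigma,\qquad
\sigma x_\tau=x_{\sigma\tau}-x_\sigma+a(\sigma,\tau), \]
where $x_1=0$. The cocycle identity for $a$ says that this defines an
action of $\Gamma$. We give $\tilde A$ the topology in which $A$ is an
open subgroup. Three properties follow directly from the formula.
\begin{itemize}
\item The cocycle $a$ is a coboundary in $\tilde A$.
\item The map $x_\sigma\mapsto\sigma-1$ identifies $\tilde A/A$ with the
augmentation ideal $I$ of $\Z[\Gamma]$.
\item The map $d:P\to\tilde A$ given by $d(bs_\sigma)=b+x_\sigma$, for
$b\in A$, is a continuous crossed homomorphism which is the identity on
$A$. Indeed,
\[ d(bs_\sigma\, b's_\tau)=b+\sigma b'+a(\sigma,\tau)+x_{\sigma\tau}
=d(bs_\sigma)+\sigma\, d(b's_\tau). \]
\end{itemize}

Let $L/K$ be finite Galois with group $\Gamma$, and let $\tilde C_L$ be
the splitting module of $W_{L/K}$ for any choice of lifts. We write
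$\hat H^i$ for Tate cohomology. The next lemma and its proof are standard;
compare \cite[Chapter IX]{Se2}.

\begin{lemma}[Tate, Nakayama]\label{TN}
If $X$ is a $\Gamma$-module which is free of finite rank over $\Z$, then
$\hat H^i(\Gamma,\tilde C_L\otimes X)=0$ for all $i\in\Z$.
\end{lemma}

\begin{proof}
It suffices to prove the vanishing for each Sylow $p$-subgroup $H$ of
$\Gamma$. We have $H^1(H,I)=\Z/|H|\Z$ and $H^2(H,I)=0$, so W1 gives an
exact sequence
\[ 0\to H^1(H,\tilde C_L)\to\Z/|H|\Z\to H^2(H,C_L)\to
H^2(H,\tilde C_L)\to0. \]
The generator of $H^2(H,C_L)$ dies in $\tilde C_L$, and the two middle
groups have the same order. Hence
$H^1(H,\tilde C_L)=H^2(H,\tilde C_L)=0$.

Embed $\tilde C_L$ in the induced module $J=\Map(H,\Omega)$, where
$\Omega$ is a divisible group containing $\tilde C_L$. The quotient $Q$
is divisible, and $\hat H^0(H,Q)=H^1(H,Q)=0$. So its $p$-torsion
submodule $V$ satisfies $H^1(H,V)=0$. A linear projection $V\to V^H$
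induces an $H$-map $V\to\Map(H,V^H)$ which is bijective on invariants.
Now a nonzero $\F_p[H]$-module has nonzero invariants. Therefore the
kernel of this map is zero, and then, as $H^1(H,V)=0$, so is the
cokernel.

Thus $V$ is induced, and so is $V\otimes X$, the $p$-torsion of the
divisible module $Q\otimes X$. Multiplication by $p$ is therefore
bijective on $\hat H^i(H,Q\otimes X)$. This group is killed by $|H|$, so
it is zero. Since $J\otimes X$ is induced, it is isomorphic to
$\hat H^{i+1}(H,\tilde C_L\otimes X)$.
\end{proof}

Let $\Hom_c$ denote the group of continuous homomorphisms.

\begin{corollary}\label{dual}
If $\Gamma$ acts algebraically on a complex torus $T$, then
\[ H^1\bigl(\Gamma,\Hom_c(\tilde C_L,T(\C))\bigr)=0. \]
\end{corollary}

\begin{proof}
Let $X$ be the lattice of algebraic characters of $T$, and put
$M=\tilde C_L\otimes X$. The coefficient module is the group of
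characters of $M$. Consider the standard chain complex, followed by the
norm:
\[ \bigoplus_{\Gamma^2}M\xrightarrow{\partial_2}
\bigoplus_{\Gamma}M\xrightarrow{\partial_1}M\xrightarrow{N}M, \]
\[ \partial_1(m[\sigma])=\sigma^{-1}m-m,\qquad
\partial_2(m[\sigma,\tau])=(\sigma^{-1}m)[\tau]-m[\sigma\tau]+m[\sigma].
\]
It is exact, by Lemma \ref{TN} for $i=-2,-1$. A $1$-cocycle
$(\lambda_\sigma)$ is the same as a character
$\lambda:m[\sigma]\mapsto\lambda_\sigma(m)$ of $\bigoplus_\Gamma M$ which
is trivial on $\operatorname{im}\partial_2=\ker\partial_1$. The subgroup
$\operatorname{im}\partial_1=\ker N$ is closed in $M$, so by T1,
$\lambda$ descends to a character of this subgroup. By T2 the latter
extends to a character $\mu$ of $M$. The equation
$\lambda=\mu\circ\partial_1$ says that $(\lambda_\sigma)$ is the
coboundary of $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By M1, we must split an arbitrary extension $E$ of $W_K$ by $T(\C)$. Take
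$L$ and $r$ as in Corollary \ref{torus}, and put $\Gamma=G(L/K)$. By T1,
\[ (r,\pi):E_L\to T(\C)\times W_L \]
is an isomorphism of topological groups. It carries $E_L^c$, which is
normal in $E$, onto $0\times W_L^c$. Hence $P=E/E_L^c$ is an extension of
$\Gamma$ by the abelian group
\[ A=E_L/E_L^c\simeq T(\C)\times C_L, \]
and $P/T(\C)=W_{L/K}$. Choose lifts $s_\sigma$ in $P$, and use their
images as the lifts in $W_{L/K}$. The two splitting modules then fit into
an exact sequence of topological $\Gamma$-modules
\[ 0\to T(\C)\to\tilde A\to\tilde C_L\to0. \]

The retraction $r$ factors through $A$. Extend it to a retraction
$\tilde A\to T(\C)$ by setting $r(x_\sigma)=0$. The maps
$\sigma r\sigma^{-1}-r$ vanish on $T(\C)$, so they form a $1$-cocycle of
$\Gamma$ in $\Hom_c(\tilde C_L,T(\C))$. By Corollary \ref{dual}, it is
the coboundary of some $\mu$. Then $r-\mu:\tilde A\to T(\C)$ is a
$\Gamma$-equivariant retraction, and the composite
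\[ f:E\longrightarrow P\xrightarrow{\ d\ }\tilde A
\xrightarrow{\ r-\mu\ }T(\C) \]
is a continuous crossed homomorphism which is the identity on $T(\C)$.
Thus $f^{-1}(0)$ is a closed subgroup of $E$ meeting each coset of
$T(\C)$ exactly once. By T1 it maps isomorphically onto $W_K$, so $E$
splits. This proves Theorem \ref{main}, and with it Theorem
\ref{trivial}. \qed

\begin{remark}
Theorem \ref{main} can fail for $G_K$. For example,
$H^2(G_\R,\C^*)=\{\pm1\}$ when complex conjugation acts by inversion. The
property that the Galois group lacks is W1: the group
$H^2(G_\R,G_\C^{ab})$ is zero, whereas $H^2(G_\R,W_\C^{ab})$ has order
two.
\end{remark}

\section{Application to lifting}

We recall from \cite{R} how the theorem gives the lifting property
established by Labesse \cite[Theorem 7.1]{Lab}.

\begin{corollary}
Let $1\to S\to\mathcal G'\to\mathcal G\to1$ be an exact sequence of
complex algebraic groups, with $S$ a central torus. Let $G_K$ act on the
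sequence algebraically, through a finite quotient. Then every continuous
homomorphism $W_K\to\mathcal G(\C)\rtimes W_K$ over $W_K$ lifts to a
continuous homomorphism $W_K\to\mathcal G'(\C)\rtimes W_K$.
\end{corollary}

\begin{proof}
The pullback of $\mathcal G'(\C)\rtimes W_K$ along the given homomorphism
is an extension of $W_K$ by $S(\C)$. Since $S$ is central, it induces the
given action on $S(\C)$. By Theorem \ref{main} it splits, and a splitting
is a lift.
\end{proof}

\end{document}
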